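# A short proof of the Baland–Chan theorems on generic kernels and vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baland and Chan proved that the Benson–Pevtsova bundles $\mathcal F_i(M)$ of a module of constant Jordan type can be computed on subquotients of $M$ built from generic kernels and images. We give a short, self-contained proof that works with stalks instead of fibres and uses no duality. It needs only one constant rank condition, and it proves their rank two theorem for every finite-dimensional module. We also reprove their pullback theorem.

## 1. Introduction

### Definitions

Let $k$ be an algebraically closed field of characteristic $p$, and let
$$kE=k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p)$$
be the group algebra of an elementary abelian $p$-group of rank $r$. Its radical is $J=(X_1,\dots,X_r)$. All $kE$-modules are finite-dimensional, and "point" means closed point.

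A point $\alpha$ of $\mathbb P^{r-1}=\operatorname{Proj}k[Y_1,\dots,Y_r]$ determines $X_\alpha=\sum_a\alpha_aX_a$ up to a scalar. A module $M$ has *constant $d$-rank* if the rank of $X_\alpha^d$ on $M$ is independent of $\alpha$. It has *constant Jordan type* [CFP] if this holds for all $d$.

Put $\widetilde M=M\otimes_k\mathcal O$. Let $\theta=\sum_aX_a\otimes Y_a\colon\widetilde M\to\widetilde M(1)$ be the operator of Friedlander and Pevtsova [FP], and write $\theta$ also for its twists. For $i\ge1$, Benson and Pevtsova [BP] define
$$\mathcal F_i(M)=\frac{\ker\theta\cap\operatorname{im}\theta^{i-1}}{\ker\theta\cap\operatorname{im}\theta^{i}},$$
where the kernel and images are taken inside $\widetilde M$. This coherent sheaf is functorial in $M$.

Following [CFS] and [BC], the *$n$th power generic kernel* and *$m$th power generic image* of $M$ are the submodules
$$\mathfrak K^n(M)=\bigcap_{U\text{ dense open}}\ \sum_{\alpha\in U}\ker X_\alpha^n,
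\qquad
\mathfrak I^m(M)=\bigcap_{\alpha\in\mathbb P^{r-1}}X_\alpha^mM .$$
The *generic kernel* is $\mathfrak K(M)=\mathfrak K^1(M)$. For a submodule $K\subseteq M$, put $J^{-j}K=\{u\in M: J^ju\subseteq K\}$.

### Results

**Theorem A.** *Let $1\le i<d\le\min\{m,n\}$, and let $M$ have constant $d$-rank. Then*
$$\mathcal F_i(M)\cong\mathcal F_i\big(\mathfrak K^n(M)/\mathfrak I^m\mathfrak K^n(M)\big)
\quad\text{and}\quad
\mathcal F_i(M)\cong\mathcal F_i\big(\mathfrak K^n(M/\mathfrak I^m(M))\big).$$
*In particular, taking $d=i+1$, these hold whenever $M$ has constant Jordan type and $i\le\min\{m-1,n-1\}$.*

**Theorem B.** *Let $r=2$ and $1\le i\le\min\{j,\ell-1\}$. For every module $M$,*
$$\mathcal F_i(M)\cong\mathcal F_i\big(J^{-j}\mathfrak K(M)/J^{\ell}\mathfrak K(M)\big).$$
*In particular, $\mathcal F_i(M)\cong\mathcal F_i\big(J^{-i}\mathfrak K(M)/J^{i+1}\mathfrak K(M)\big)$.*

For the third theorem, let $kE'\subseteq kE$ be the subalgebra generated by linearly independent linear combinations $T_1,\dots,T_s$ of the $X_a$. Let $f\colon\mathbb P^{s-1}\to\mathbb P^{r-1}$ be the linear embedding given by $X_{f(\beta)}=\sum_b\beta_bT_b$.

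**Theorem C.** *If $M$ has constant $d$-rank for $d=i-1,i,i+1$, then $f^*\mathcal F_i(M)\cong\mathcal F_i(M{\downarrow}_{kE'})$.*

### What was known

Baland and Chan proved all three theorems for modules of constant Jordan type. Theorem A contains their main result [BC, Theorem 11.7]. Theorems B and C contain the two theorems announced in their introduction [BC, Theorems 8.3 and 3.4]. I know of no other proofs.

For Theorems A and B, they show that the sheaves $\ker\theta\cap\operatorname{im}\theta^i$ are locally free, identify their fibres and the fibres of maps between them [BC, §4], and then compare fibres. This treats submodules. They reach quotients through the duality theorem for $\mathcal F_i$ from [BP], combined with a second duality. For Theorem A this is the duality between generic kernels and images, adapted from [CFS]. For Theorem B it is Baland's duality for the generic kernel filtration [Ba]. Their proof of Theorem B also relies on structural results about $\mathfrak K(M)$ from [CFS] and [Ba].

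### What is new

The proofs below assume none of those results. Two changes make this possible.

1. We use stalks. Unlike taking fibres, taking stalks is exact, so no sheaf has to be shown to be locally free.
2. We write $\mathcal F_i$ in two ways, one involving only $\ker\theta^{i+1}$ and the other only $\operatorname{coker}\theta^{i+1}$. This treats submodules and quotients directly, without duality.

The hypotheses weaken as a result. Theorem A needs constant rank for a single power, and Theorem B needs no hypothesis on $M$. Section 6 shows that the hypothesis in Theorem A cannot simply be omitted.

## 2. Two lemmas on stalks

Fix a point $x\in\mathbb P^{r-1}$ and let $R=\mathcal O_x$ be its local ring. Choose a coordinate $Y_b$ that does not vanish at $x$. Use it to trivialise $\mathcal O(1)$, and normalise points $\alpha$ near $x$ by $\alpha_b=1$.

The stalk of $\widetilde M$ is then $M_R=M\otimes_kR$, the module of germs at $x$ of regular $M$-valued functions. The operator $\theta$ becomes the $R$-linear endomorphism
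$$(\theta v)(\alpha)=X_\alpha v(\alpha),$$
which commutes with the action of $kE$. In Sections 2–4, kernels of powers of $\theta$ are taken in this stalk. Since $x$ is arbitrary, everything we prove about $M_R$ holds at every point.

**Lemma 1.** *Let $N\subseteq M$ be a submodule.*

*(a) If $\ker\theta^{i+1}\subseteq N_R$ at every point, then $\mathcal F_i(N)\to\mathcal F_i(M)$ is an isomorphism.*

*(b) If $N_R\subseteq\theta^{i+1}M_R$ at every point, then $\mathcal F_i(M)\to\mathcal F_i(M/N)$ is an isomorphism.*

*Proof.* It suffices to check on stalks. Put $V=M_R$. Naturally in $M$, we have
$$\mathcal F_i(M)_x=\frac{\theta^{i-1}(\ker\theta^{i})}{\theta^{i}(\ker\theta^{i+1})}
\ \cong\ \ker\left(\frac{\theta^{i-1}V}{\theta^{i}V}\xrightarrow{\ \theta\ }\frac{\theta^{i}V}{\theta^{i+1}V}\right).\tag{1}$$
The equality holds because $\ker\theta\cap\theta^eV=\theta^e(\ker\theta^{e+1})$ for all $e\ge0$.

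The isomorphism is induced by $z\mapsto z+\theta^iV$ on $\ker\theta\cap\theta^{i-1}V$, a map with kernel $\ker\theta\cap\theta^iV$. To see that it is onto, let $z\in\theta^{i-1}V$ satisfy $\theta z=\theta^{i+1}w$. Then $z-\theta^iw$ lies in $\ker\theta\cap\theta^{i-1}V$ and maps to $z+\theta^iV$.

Under hypothesis (a), the middle expression in (1) is the same for $N_R$ as for $V$. Under hypothesis (b), the last expression is the same for $V/N_R$ as for $V$. ∎

Next, choose a dense open $U$ for which $\sum_{\alpha\in U}\ker X_\alpha^n$ has least dimension. Shrinking $U$ does not change this sum, and any two dense open sets meet in a dense open set. Hence
$$\mathfrak K^n(M)=\sum_{\alpha\in U}\ker X_\alpha^n\quad\text{for every sufficiently small dense open }U.\tag{2}$$

**Lemma 2.** *For every module $M$ and every $n\ge1$, we have $\ker\theta^n\subseteq\mathfrak K^n(M)_R$.*

*Proof.* Let $\theta^nv=0$. By (2), $v(\alpha)\in\ker X_\alpha^n\subseteq\mathfrak K^n(M)$ for all $\alpha$ in a dense open set. So the image of $v$ in $(M/\mathfrak K^n(M))_R$ vanishes on a dense open set, and is therefore zero. ∎

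## 3. Proof of Theorem A

**Lemma 3.** *If $M$ has constant $d$-rank, then*

*(a) $\mathfrak I^d(M)_R\subseteq\theta^dM_R$;*

*(b) $\ker X_x^d\subseteq\mathfrak K^d(M)$.*

*Proof.* Let $\rho$ be the constant rank, and view $\theta^d$ as a matrix over $R$. Some $\rho\times\rho$ minor is nonzero at $x$, hence a unit. So row and column operations over $R$ bring $\theta^d$ to the block form $\operatorname{diag}(I_\rho,D)$. The rank is $\rho$ at every point near $x$, so $D$ vanishes at all those points, and $D=0$. Thus
$$P\theta^dQ=\operatorname{diag}(I_\rho,0)\quad\text{with $P,Q$ invertible over $R$.}\tag{3}$$
It follows that $G=QP$ satisfies $\theta^dG\theta^d=\theta^d$.

(a) Let $u\in\mathfrak I^d(M)$. For each $\alpha$ near $x$, the map $X_\alpha^dG(\alpha)$ is the identity on $X_\alpha^dM$, so it fixes $u$. Hence $u=\theta^dGu$.

(b) Let $u\in\ker X_x^d$. Then $v=u-G\theta^du$ satisfies $\theta^dv=0$ and $v(x)=u$. By Lemma 2, $v$ takes its values in $\mathfrak K^d(M)$. ∎

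*Proof of Theorem A.* For any module $L$, Lemma 2 gives $\ker\theta^{i+1}\subseteq\ker\theta^n\subseteq\mathfrak K^n(L)_R$. By Lemma 1(a),
$$\mathcal F_i(L)\cong\mathcal F_i(\mathfrak K^n(L)).\tag{4}$$
If $L$ has constant $d$-rank, Lemma 3(a) gives $\mathfrak I^m(L)_R\subseteq\mathfrak I^d(L)_R\subseteq\theta^dL_R\subseteq\theta^{i+1}L_R$. By Lemma 1(b),
$$\mathcal F_i(L)\cong\mathcal F_i(L/\mathfrak I^m(L)).\tag{5}$$

By Lemma 3(b), $\ker X_x^d\subseteq\mathfrak K^d(M)\subseteq\mathfrak K^n(M)$ for every $x$. So $X_x^d$ has the same kernel on $\mathfrak K^n(M)$ as on $M$, and $\mathfrak K^n(M)$ has constant $d$-rank.

The first isomorphism of the theorem is now (4) for $M$ followed by (5) for $\mathfrak K^n(M)$. The second is (5) for $M$ followed by (4) for $M/\mathfrak I^m(M)$. ∎

## 4. Proof of Theorem B

This section uses only Section 2. Let $r=2$, let $M$ be any module, and put $K=\mathfrak K(M)$.

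**Step 1: $JK_R=\theta K_R$.** The inclusion $\supseteq$ is clear. For the other, we may assume by symmetry that $x=[1:a]$ and that $\mathcal O(1)$ is trivialised by $Y_1$. Then $\theta=X_x+tX_2$, where $t=Y_2/Y_1-a$ vanishes at $x$.

For $\alpha\ne x$, the element $X_\alpha$ is a nonzero multiple of $X_2-cX_x$ for some $c\in k$. Applying (2) with $x\notin U$, we see that $K$ is spanned by vectors $u$ that each satisfy an equation $X_2u=cX_xu$. For such a vector,
$$\theta u=(1+ct)X_xu,$$
and $1+ct$ is a unit of $R$. So both $X_xu$ and $X_2u=cX_xu$ lie in $\theta K_R$. Since $JK=X_xK+X_2K$, the claim follows.

**Step 2: $J^e\ker\theta^{e+1}\subseteq K_R$ for all $e\ge0$.** The case $e=0$ is Lemma 2. Let $e\ge1$ and $v\in\ker\theta^{e+1}$. Then $\theta v\in\ker\theta^e$, so induction and Step 1 give
$$\theta(J^ev)=J\cdot J^{e-1}\theta v\subseteq JK_R=\theta K_R.$$
Hence $J^ev\subseteq K_R+\ker\theta=K_R$.

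**Step 3.** Put $A=J^{-j}K$. Extension of scalars from $k$ to $R$ preserves kernels, so $A_R=\{v\in M_R:J^jv\subseteq K_R\}$. Step 2 therefore gives
$$\ker\theta^{i+1}\subseteq\ker\theta^{j+1}\subseteq A_R.$$
Since $\theta$ commutes with $J$, iterating Step 1 gives
$$(J^\ell K)_R=\theta^\ell K_R\subseteq\theta^{i+1}A_R.$$
Apply Lemma 1(a) to $A\subseteq M$ and Lemma 1(b) to $J^\ell K\subseteq A$. We obtain
$$\mathcal F_i(M)\cong\mathcal F_i(A)\cong\mathcal F_i(A/J^\ell K).\qquad∎$$

## 5. Proof of Theorem C

Write $\mathcal N_d(M)$ for the kernel of $\theta^d\colon\widetilde M\to\widetilde M(d)$. For every module $M$, the sequence
$$\mathcal N_{i-1}(M)\oplus\mathcal N_{i+1}(M)(-1)\xrightarrow{(\mathrm{incl},\,\theta)}\mathcal N_i(M)\xrightarrow{\theta^{i-1}}\mathcal F_i(M)(i-1)\longrightarrow0\tag{6}$$
is exact. This follows on stalks from the equality in (1), because $\theta^{i-1}v=\theta^iw$ if and only if $v-\theta w\in\ker\theta^{i-1}$.

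Put $M'=M{\downarrow}_{kE'}$. By the definition of $f$, we have $f^*\widetilde M=\widetilde{M'}$, and $f^*\theta$ is the operator $\theta$ of $M'$. This gives maps $f^*\mathcal N_d(M)\to\mathcal N_d(M')$ that commute with the inclusions and with $\theta$.

These maps are isomorphisms for $d=i-1,i,i+1$. Indeed, by (3), in suitable local bases $\theta^d$ is the constant matrix $\operatorname{diag}(I_\rho,0)$, whose kernel commutes with any base change.

So $f^*$ carries the first arrow of (6) for $M$ to the first arrow of (6) for $M'$. Since $f^*$ preserves cokernels and twists, $f^*\mathcal F_i(M)\cong\mathcal F_i(M')$. ∎

## 6. Remarks

**Theorem A needs a rank hypothesis.** Let $p\ge3$ and $r=2$. Let $X_1$ and $X_2$ act on $M=k[y,z]/(y^3,z^3)$ as multiplication by $yz$ and $y$. Then $\mathfrak I^2(M)=ky^2z^2$. Every $X_\alpha^3$ acts as zero, so for $(i,m,n)=(1,2,3)$ both subquotients in Theorem A equal $\overline M=M/ky^2z^2$.

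At $x=[1:0]$ we have $\theta=y(z+t)$, where $t=Y_2/Y_1$. Its kernel on $M_R$ is $y^2M_R$, and its kernel on $\overline M_R$ is $Ryz^2\oplus y^2\overline M_R$. Dividing each by its intersection with the image of $\theta$ gives
$$\mathcal F_1(M)_x\cong R/(t^3),\qquad\mathcal F_1(\overline M)_x\cong R/(t)\oplus R/(t^2).$$
These are not isomorphic.

**Origins of the ingredients.** Several of the steps proved above have antecedents.

- The local normal form (3) is standard.
- Rewritings of $\mathcal F_i$ like those in (1) appear in [BP, §2] and [St, §3]. The sequence (6) is a form of [BP, Lemma 2.3].
- Formula (2) is noted in [BC, Remark 9.2].
- For modules of constant Jordan type, Lemma 2 is part of [BC, Proposition 10.3]. It is an aside there and is not used for the main theorems.
- Lemma 3(b) is [BC, Proposition 9.3], which extends [CFS, Proposition 7.6].
- Step 1 of Section 4 is the stalk form of the theorem in [CFS, §7] that $\mathfrak K(M)$ has the equal images property.
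- Step 2 replaces Baland's identity $X_\alpha^{-j}\mathfrak K(M)=J^{-j}\mathfrak K(M)$ for modules of constant rank [Ba]. Using $\theta$ in place of $X_\alpha$ is what removes the rank hypothesis.
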